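\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\TT}{\mathbb{T}^3}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\nn}[2]{[\![#1]\!]_{#2}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\step}[1]{\medskip\noindent\textit{\underline{#1}}}

\title{Global Well-posedness for the Full Compressible MHD Equations with Resistivity as the Only Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
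\maketitle

\begin{abstract}
We study the three-dimensional periodic problem for the magnetohydrodynamic equations of a resistive ideal gas with neither viscosity nor heat conduction. In contrast with the heat-conducting and isentropic cases, the density does not relax to a constant, and only its product with the temperature is dissipated. We prove that, near a constant magnetic field satisfying a Diophantine condition, small perturbations of the velocity, the pressure and the field generate global smooth solutions. The initial density may be any smooth positive function. The proof passes the dissipation from the field to the other unknowns in turn, with a loss of regularity. A new estimate for the time-integrated momentum equation compensates for this loss: it shows that Sobolev norms grow at a rate independent of their order. Finally, the solution converges to a steady state with non-uniform density and temperature in general.
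\end{abstract}

\noindent\textbf{Keywords.} compressible MHD equations, inviscid non-isentropic flow, classical solutions, regularity loss, Diophantine condition

\medskip
\noindent\textbf{AMS subject classification:} 35Q35, 76W05, 35B35, 35B40

\section{Introduction}

When a conducting gas moves in a magnetic field, the induced currents exert a force on the gas, and its electric resistance turns magnetic energy into heat. If viscosity and heat conduction are negligible in comparison with magnetic diffusion, the motion is governed by the magnetohydrodynamic (MHD) equations
\begin{equation}\label{mhd}
\left\{
\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\[1mm]
\rho(\partial_tu+u\cdot\nabla u)+\nabla p=(\nabla\times B)\times B,\\[1mm]
\partial_tp+u\cdot\nabla p+\gamma p\dv u=(\gamma-1)\nu|\nabla\times B|^2,\\[1mm]
\partial_tB-\nu\Delta B=\nabla\times(u\times B),\qquad \dv B=0,
\end{array}\right.
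\end{equation}
which we consider for $t\geq0$ and $x\in\TT=\mathbb{R}^3/(2\pi\mathbb{Z})^3$. The unknowns are the density $\rho>0$, the velocity $u$, the pressure $p>0$ and the magnetic field $B$. The gas is ideal and polytropic, with temperature $\theta=p/\rho$ and adiabatic exponent $\gamma>1$. The constant $\nu>0$ is the resistivity.

For $B\equiv0$, (\ref{mhd}) is the Euler system of gas dynamics, in which small smooth solutions form singularities \cite{La,Si}. The Laplacian acts on none of the five fluid unknowns. Moreover, if $p_*>0$ and $\bar B\in\mathbb{R}^3$ are constant, then
\begin{equation}\label{steady}
(\rho,u,p,B)=(\rho_*(x),0,p_*,\bar B)
\end{equation}
is a steady state for \emph{every} positive function $\rho_*$. Our purpose is to show that resistivity alone makes these states stable and prevents shock formation near them. We prescribe the initial data
\begin{equation}\label{data}
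(\rho,u,p,B)|_{t=0}=(\rho_0,u_0,p_0,B_0),\qquad \rho_0>0,\quad p_0>0,\quad \dv B_0=0.
\end{equation}
The background field is assumed to be Diophantine: for some $c_0>0$ and some integer $r\geq2$,
\begin{equation}\label{dio}
|\bar B\cdot\xi|\geq c_0|\xi|^{-r}\qquad\mbox{for all }\xi\in\mathbb{Z}^3\setminus\{0\}.
\end{equation}
Almost every $\bar B$ satisfies (\ref{dio}) with $r=3$.

The stabilizing effect of a background field has been studied intensively. Chen, Zhang and Zhou \cite{CZZ} used (\ref{dio}) to construct global solutions of the incompressible equations with only viscosity or only resistivity. For compressible flows without resistivity, Wu and Zhai \cite{WZ} treated the viscous case, and Qiao, Wu, Xu and Zhai \cite{QWXZ} the isentropic case with velocity damping. Recently, Qiao, Sun, Wu and Xu \cite{QSWX} dealt with the full viscous system without heat conduction. In these three works the velocity is dissipated directly. For inviscid resistive gases, global solutions were obtained by Wang and Xin \cite{WX} in a strip and by Wu, Xu and Zhai \cite{WXZ} on the torus, in both cases with heat conduction. Li and Qiao \cite{LQ} treated the isentropic equations on the torus.

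In \cite{WX,WXZ,LQ} the entropy is either diffused or absent, and the density converges to a constant. To our knowledge, the global existence of small solutions to (\ref{mhd}) has remained open, even for nearly constant initial density. We settle this problem under (\ref{dio}), with no smallness assumption on the variation of the density.

We start from an idea that Xu, Xiong and Kawashima \cite{XXK} used for the two-fluid Euler--Maxwell equations. There, the two densities have no dissipation of their own, and one works with their difference and their gradients. Dissipation is carried from the damped velocities to the densities and then to the fields by pairing one equation with another unknown, and the last steps lose regularity. In (\ref{mhd}) the corresponding pair is $(\rho,\theta)$, and the dissipated combination is $p=\rho\theta$. The chain now runs from the magnetic field to the velocity across $\bar B$, then to the pressure, and finally to the velocity along $\bar B$ (Lemma \ref{lem:chain}). The small divisors cause a much larger loss than in \cite{XXK}, so we work with high Sobolev norms instead of critical Besov norms.

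The main difficulty lies in these high norms. Because $\nabla\rho$ does not decay, the commutator $[\nabla^N,\rho]\partial_tu$ is a \emph{linear} term of top order in the $H^N$ energy estimate, and no dissipation absorbs it. Gronwall's inequality gives exponential growth. Trading space derivatives for time derivatives, as for non-isentropic Euler flows \cite{Sc,MS}, and inducting on the order gives polynomial growth with an exponent proportional to $N$. This is still too fast for the decay provided by the chain. We overcome the difficulty by applying a pairing of the type used in \cite{XXK} to the momentum equation \emph{integrated in time}. After two more time integrations all the resulting boundary terms have a favorable sign, and the growth exponent no longer depends on $N$ (Lemmas \ref{lem:virial}--\ref{lem:growth}). This is the new ingredient of the paper.

We first record the local theory, which is classical.

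\begin{thm}\label{thm:local}
Let the data (\ref{data}) belong to $C^\infty(\TT)$.
\begin{itemize}
\item[(i)] Existence: there is a maximal time $T^*\in(0,\infty]$ such that (\ref{mhd}), (\ref{data}) has a unique solution in $C^\infty([0,T^*)\times\TT)$ with $\rho,p>0$.
\item[(ii)] Blow-up criterion: if $T^*<\infty$, then
\[
\sup_{t<T^*}\Big(\|(\rho,u,p,B)(t)\|_{W^{1,\infty}}+\|(1/\rho,1/p)(t)\|_{L^\infty}\Big)=\infty.
\]
\end{itemize}
\end{thm}

To state the main result, we write $\av(f)$ for the mean value of $f$ over $\TT$. Given an integer $\sigma\geq7$, we set
\begin{equation}\label{indices}
\ell=3r+4,\quad L=6\sigma+14,\quad N=\ell L,\quad m=N/2+2,\quad s=2N+2.
\end{equation}

\begin{thm}\label{thm:global}
Let $\bar B$ satisfy (\ref{dio}), and let $p_*>0$, $\Lambda\geq1$ and $\sigma\geq7$ be given. There are positive constants $\varepsilon_0$ and $C_0$ with the following property. Suppose that the data (\ref{data}) are smooth, that $\av(B_0)=\bar B$ and $\av(\rho_0u_0)=0$, and that
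\[
\rho_0\geq\Lambda^{-1},\qquad\|\rho_0\|_{H^s}\leq\Lambda,\qquad
\varepsilon:=\|(u_0,p_0-p_*,B_0-\bar B)\|_{H^s}\leq\varepsilon_0.
\]
Then (\ref{mhd}), (\ref{data}) has a unique global smooth solution. For all $t\geq0$, it satisfies $C_0^{-1}\leq\rho\leq C_0$ and
\begin{align}
\|(u,p-\bar p,B-\bar B)(t)\|_{W^{m,\infty}}&\leq C_0\varepsilon(1+t)^{-\sigma},\label{main1}\\
\|(u,p-\bar p,B-\bar B)(t)\|_{H^N}&\leq C_0\varepsilon(1+t)^{2},\label{main2}
\end{align}
where
\begin{equation}\label{pbar}
\bar p=\av(p_0)+\frac{\gamma-1}{2}\av\big(\rho_0|u_0|^2+|B_0-\bar B|^2\big).
\end{equation}
\end{thm}

\begin{rem}
The number $\Lambda$ is arbitrary, so the density and the temperature may have variations of any size. The condition $\av(\rho_0u_0)=0$ is only a normalization, since (\ref{mhd}) is Galilean invariant. We have not tried to minimize the indices (\ref{indices}). What matters in (\ref{main2}) is that the exponent does not depend on $N$.
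\end{rem}

\begin{rem}
Some non-resonance condition on $\bar B$ is necessary. If $\bar B$ is parallel to an integer vector, arbitrarily small smooth perturbations can blow up; see Proposition \ref{prop:rational}.
\end{rem}

The large-time behavior of the density and the temperature follows from Theorem \ref{thm:global}.

\begin{cor}\label{cor}
For the solution of Theorem \ref{thm:global}, there is a positive function $\rho_\infty$ such that $\|\rho_\infty-\rho_0\|_{W^{m-2,\infty}}\leq C\varepsilon$ and
\[
\|\rho(t)-\rho_\infty\|_{W^{m-2,\infty}}+\|\theta(t)-\bar p/\rho_\infty\|_{W^{m-2,\infty}}\leq C\varepsilon(1+t)^{1-\sigma}.
\]
\end{cor}

\begin{rem}
Thus each steady state (\ref{steady}) with smooth density and Diophantine field is stable, and nearby solutions converge to a nearby member of the same family. The last step of our argument combines entropy dissipation with slowly growing bounds by interpolation. This device is due to Toscani and Villani \cite{TV} (see also \cite{DV}), and the coupling of a high and a low norm is in the spirit of Guo and Tice \cite{GT}. The dissipation of derivatives across $\bar B$ was observed, for the density of an isentropic flow, in \cite{LQ}.
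\end{rem}

The paper is organized as follows. Sect.~\ref{sec:2} collects notation and elementary inequalities. In Sect.~\ref{sec:3} we prove Theorem \ref{thm:local} and reformulate the system. Sect.~\ref{sec:4} contains the \textit{a priori} estimates and the proofs of Theorem \ref{thm:global} and Corollary \ref{cor}. The Appendix (Sect.~\ref{sec:5}) gives a lemma on sequences and the example for rational fields.

\section{Small divisors and functional spaces}\label{sec:2}

We write $f\lesssim g$ for $f\leq Cg$, and $f\approx g$ if also $g\lesssim f$. The constants may depend on $\gamma,\nu,\bar B,c_0,r,p_*,\Lambda$ and $\sigma$, but not on time or on the size of the perturbation. The norm and the inner product of $L^2(\TT)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We put $f^\circ=f-\av(f)$.

The symbol $\partial^\alpha$, $\alpha\in\mathbb{N}^4$, denotes a derivative in \emph{time and space}, and $f^\alpha=\partial^\alpha f$. At each fixed time we use the norms
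\[
\nn{f}{k}=\Big(\sum_{|\alpha|\leq k}\|\partial^\alpha f\|^2\Big)^{1/2}.
\]
Let $\Pi$ be the orthogonal projection of $\mathbb{R}^3$ onto $\bar B^\perp$.

\begin{lem}\label{lem:dio}
Under (\ref{dio}), for every $k\geq0$,
\[
\|f^\circ\|_{H^k}\lesssim\|\bar B\cdot\nabla f\|_{H^{k+r}},\qquad
\|f^\circ\|_{H^k}\lesssim\|\Pi\nabla f\|_{H^{k+r}}.
\]
\end{lem}

\begin{proof}
The first inequality follows from (\ref{dio}) and Parseval's identity. For the second, let $\xi\in\mathbb{Z}^3\setminus\{0\}$ and choose a coordinate vector $e_i$ with $\xi'=\xi\times e_i\neq0$. Then $\xi'\in\mathbb{Z}^3$ and $|\xi'|\leq|\xi|$, so
\[
|\bar B|\,|\Pi\xi|=|\bar B\times\xi|\geq|\bar B\cdot\xi'|\geq c_0|\xi|^{-r}.
\]
Parseval's identity applies again.
\end{proof}

Next we recall the interpolation and embedding inequalities on a space-time slab (see, e.g., \cite{AF}).

\begin{lem}\label{lem:slab}
Let $S_t=[t-1,t]\times\TT$. For integers $0\leq k\leq n$ with $n\geq1$,
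\[
\|f\|_{H^k(S_t)}\lesssim\|f\|_{L^2(S_t)}^{1-k/n}\|f\|_{H^n(S_t)}^{k/n},\qquad
\|f\|_{W^{k,\infty}(S_t)}\lesssim\|f\|_{H^{k+3}(S_t)},
\]
with constants independent of $t$.
\end{lem}

Products will be estimated by the following rule.

\begin{rem}\label{rem:prod}
In a product $\partial^{\alpha_1}g_1\cdots\partial^{\alpha_n}g_n$ of total order at most $N+2$, at most one factor has order greater than $m-1=N/2+1$. We measure that factor in $L^2$ and the others in $L^\infty$. If there is no such factor, any one factor may be measured in $L^2$.
\end{rem}

\section{Local existence and blow-up criterion}\label{sec:3}

Let $S=\log(p\rho^{-\gamma})$ and $D_t=\partial_t+u\cdot\nabla$, and put
\[
h=\frac{(\gamma-1)\nu}{\gamma p}|\nabla\times B|^2.
\]
The first three equations of (\ref{mhd}) are equivalent to
\begin{equation}\label{sym}
D_tS=\gamma h,\qquad\rho D_tu+\nabla p=(\nabla\times B)\times B,\qquad\frac{1}{\gamma p}D_tp+\dv u=h.
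\end{equation}
Hence $V=(V_I,B)$, with $V_I=(S,u,p)$, solves a system of the form
\begin{equation}\label{comp}
\left\{\begin{array}{l}
A^0(V_I)\partial_tV_I+\sum_{j=1}^3A^j(V_I)\partial_jV_I=F_I(V,\nabla B),\\[1mm]
\partial_tB-\nu\Delta B=F_{II}(V,\nabla V).
\end{array}\right.
\end{equation}
The coefficients are smooth on $\{p>0\}$, the matrices $A^j$ are symmetric, and $A^0$ is symmetric and positive definite. We use the local existence theorem for such systems due to Vol'pert and Hudjaev \cite{VH} and Kawashima \cite[Chapter II]{K}, in its periodic form.

\begin{prop}\label{prop:local}
Let $k\geq4$, and let the data of (\ref{comp}) belong to $H^k(\TT)$ with $\min p_0>0$. There is $T_0>0$, depending only on $k$, an upper bound for their $H^k$ norm and a lower bound for $p_0$, such that (\ref{comp}) has a unique solution with $p>0$, $V\in C([0,T_0];H^k)$ and $B\in L^2(0,T_0;H^{k+1})$.
\end{prop}

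\begin{proof}[Proof of Theorem \ref{thm:local}]
The constraint $\dv B=0$ is preserved, since $\dv B$ solves the heat equation. Consider a time interval on which $\|V\|_{W^{1,\infty}}+\|1/p\|_{L^\infty}\leq M$. Multiply the first equation of (\ref{comp}) by $(A^0)^{-1}$, apply spatial derivatives of order at most $k$, and pair with $A^0$ times the same derivatives of $V_I$. Do the usual $H^k$ estimate for $B$, integrating the curl in (\ref{mhd}) by parts. Moser's inequalities give
\[
\frac{d}{dt}\mathcal G_k+\nu\|\nabla B\|_{H^k}^2\leq C_{k,M}\Big(1+\mathcal G_k+\mathcal G_k^{1/2}\|\nabla B\|_{H^k}\Big)
\]
for a functional $\mathcal G_k$ equivalent to $\|V\|_{H^k}^2$. By Young's and Gronwall's inequalities, every $H^k$ norm stays bounded if the interval is finite. Thus the maximal $H^4$ solution lies in all $H^k$, and it is smooth in $t$ by the equations. If the supremum in (ii) were finite, Proposition \ref{prop:local} would extend it beyond $T^*$.
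\end{proof}

We now reformulate the problem for the data of Theorem \ref{thm:global}. Set
\[
q=p-\bar p,\qquad b=B-\bar B,\qquad U=(u,q,b),\qquad K=\gamma\bar p.
\]
By (\ref{pbar}), $|\bar p-p_*|\lesssim\varepsilon$, and we take $\varepsilon\leq1$ so small that $p_*/2\leq\bar p\leq2p_*$. The mass, the momentum, the mean field and the total energy are conserved. In view of (\ref{pbar}), the last three laws read
\begin{equation}\label{cons}
\int\rho u\,dx=0,\qquad\int b\,dx=0,\qquad
\int\Big(\frac{\rho|u|^2+|b|^2}{2}+\frac{q}{\gamma-1}\Big)dx=0.
\end{equation}
Introduce the constant-coefficient operators
\[
\cF b=(\nabla\times b)\times\bar B,\qquad
\cT u=\nabla\times(u\times\bar B)=\bar B\cdot\nabla u-\bar B\dv u.
\]
They satisfy
\begin{equation}\label{skew}
\langle\cF b,u\rangle=-\langle b,\cT u\rangle.
\end{equation}
The equations for $U$ become
\begin{align}
\rho\,\partial_tu+\nabla q-\cF b&=f_1,\label{eu}\\
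K^{-1}\partial_tq+\dv u&=f_2,\label{eq}\\
\partial_tb-\nu\Delta b-\cT u&=f_3,\label{eb}
\end{align}
where
\[
\left\{\begin{array}{l}
f_1=-\rho u\cdot\nabla u+(\nabla\times b)\times b,\\[1mm]
f_2=K^{-1}\big(-u\cdot\nabla q-\gamma q\dv u+(\gamma-1)\nu|\nabla\times b|^2\big),\\[1mm]
f_3=\nabla\times(u\times b).
\end{array}\right.
\]
The full density is kept on the left of (\ref{eu}). We also need the conservative form of that equation,
\begin{equation}\label{em}
\partial_t(\rho u)+\nabla q-\cF b=f_4:=-\dv(\rho u\otimes u)+(\nabla\times b)\times b.
\end{equation}
Finally, by (\ref{sym}), the function $w=\log(\rho/\rho_0)-\gamma^{-1}\log(p/\bar p)$ satisfies
\begin{equation}\label{ew}
D_tw=-u\cdot\nabla\log\rho_0-h.
\end{equation}

\begin{rem}\label{rem:init}
The equations replace one time derivative by at most two space derivatives. So for $|\alpha|\leq N$, the values of $\partial^\alpha(U,w)$ at $t=0$ are smooth functions of the spatial derivatives of $(\rho_0,U(0))$ of order at most $2N$. These functions vanish when $U(0)$ and its derivatives do. Since $H^s\subset C^{2N}$, we have $\nn{(U,w)}{N}\lesssim\varepsilon$ at $t=0$.
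\end{rem}

\section{Global well-posedness}\label{sec:4}

Let
\[
X_k(t)=\nn{U(t)}{k},\qquad Z_k(t)=\sum_{|\alpha|\leq k}\|\partial^\alpha U(t)\|_{L^\infty},\qquad Z=Z_m.
\]
The heart of the proof is the following \textit{a priori} estimate. We assume $\varepsilon>0$, since otherwise the solution is stationary.

\begin{prop}\label{prop:apriori}
There are positive constants $\delta$ and $C_1$, independent of $T$ and $\varepsilon$, such that if a smooth solution on $[0,T]$ satisfies
\begin{equation}\label{boot}
Z(t)\leq\delta(1+t)^{-\sigma},\qquad0\leq t\leq T,
\end{equation}
then
\begin{equation}\label{concl}
X_N(t)\leq C_1\varepsilon(1+t)^2,\qquad Z(t)\leq C_1\varepsilon(1+t)^{-\sigma},\qquad0\leq t\leq T.
\end{equation}
\end{prop}

We divide the proof into several lemmas. Lemmas \ref{lem:rho}--\ref{lem:growth} give the first bound in (\ref{concl}), and Lemmas \ref{lem:entropy}--\ref{lem:chain} capture the dissipation that leads to the second. In all of them (\ref{boot}) is assumed with $\delta\leq\min(1,p_*/4)$, so that $p\approx1$. The implicit constants do not depend on $\delta$. We use the quantities
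\begin{gather*}
\cY(t)=\sup_{\tau\leq t}X_N(\tau)+\Big(\int_0^t\nn{\nabla b}{N}^2\,d\tau\Big)^{1/2},\qquad
\cN(t)=Z\big(X_N+\nn{\rho-\rho_0}{N}\big),\\
\cX=\varepsilon+\sup_{t\leq T}(1+t)^{-2}\cY(t),\qquad
\cB=\varepsilon+\delta^{1/2}\cX.
\end{gather*}
Note that $\cX$ and $\cB$ are finite numbers.

\begin{lem}\label{lem:rho}
On $[0,T]$ we have $\rho\approx1$ and
\begin{equation}\label{rholow}
\begin{aligned}
\|\partial^\alpha\rho\|_{L^\infty}&\lesssim1&&(|\alpha|\leq m-1),\\
\|\partial^\alpha\partial_t\rho\|_{L^\infty}&\lesssim Z_{|\alpha|+1}&&(|\alpha|\leq m-2).
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{nl}
\nn{(f_1,f_2,f_3,f_4)}{N-1}+\nn{u\times b}{N}\lesssim\cN\lesssim\delta\cX(1+t)^{-4},
\end{equation}
and for $1\leq|\alpha|\leq N$ and $1\leq j\leq N$,
\begin{equation}\label{comm}
\begin{gathered}
\|[\partial^\alpha,\rho]u\|\lesssim X_{|\alpha|-1}+\cN,\qquad
\|[\partial^\alpha,\rho]\partial_tu\|\lesssim\nn{\partial_tu}{|\alpha|-1}+\cN,\\
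\|[\partial_t^j,\rho]\partial_tu\|\lesssim\cN.
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
The proof has three steps.

\step{Step 1. Low derivatives of the density.}
Since $D_t\log\rho=-\dv u$ and $\int_0^TZ\,dt\leq1$, we have $\rho\approx1$. Differentiate the continuity equation in space up to order $m-1$ and integrate along the flow of $u$. This gives
\[
\|\rho(t)\|_{W^{m-1,\infty}}\lesssim1+\int_0^tZ\|\rho\|_{W^{m-1,\infty}}\,d\tau,
\]
and Gronwall's inequality bounds the spatial derivatives. The rest of (\ref{rholow}) follows from $\partial^\alpha\partial_t\rho=-\partial^\alpha\dv(\rho u)$, by induction on the number of time derivatives.

\step{Step 2. High derivatives of the density.}
By Step 1, the derivatives of $w$ of order at most $m-1$ are bounded. Remark \ref{rem:prod} therefore gives, for $|\alpha|\leq N$,
\[
\|[\partial^\alpha,u]\cdot\nabla w\|\lesssim Z\nn{w}{N}+X_N,\qquad
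\|\partial^\alpha h\|\lesssim Z\big(\nn{\nabla b}{N}+X_N\big).
\]
The $L^2$ estimate for the derivatives of (\ref{ew}) yields
\[
\frac{d}{dt}\nn{w}{N}^2\lesssim\big(Z\nn{w}{N}+X_N+Z\nn{\nabla b}{N}\big)\nn{w}{N}.
\]
By Remark \ref{rem:init} and the Gronwall and Cauchy--Schwarz inequalities,
\[
\nn{w(t)}{N}\lesssim\varepsilon+(1+t)\cY(t)\lesssim(1+t)^3\cX.
\]
Since $\rho-\rho_0=\rho_0\big(e^w(1+q/\bar p)^{1/\gamma}-1\big)$, the chain rule and Remark \ref{rem:prod} give
\[
\nn{\rho-\rho_0}{N}\lesssim\nn{w}{N}+X_N\lesssim(1+t)^3\cX.
\]
As $\sigma\geq7$, this proves the second inequality of (\ref{nl}).

\step{Step 3. Products and commutators.}
Each term on the left of (\ref{nl}) is a product of at least two derivatives of $U$ and at most one derivative of $\rho$, and every factor has order at most $N$. We apply Remark \ref{rem:prod}. If the factor of high order is $\partial^\beta\rho$, we split it as $\partial^\beta\rho_0+\partial^\beta(\rho-\rho_0)$. The first part is bounded, and the second is measured in $L^2$. This proves (\ref{nl}).

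The commutator $[\partial^\alpha,\rho]\partial_tu$ is a linear combination of the terms $\partial^\beta\rho\,\partial^{\alpha-\beta}\partial_tu$ with $\beta\neq0$. If $|\beta|\leq m-1$, we use (\ref{rholow}). Otherwise we split $\partial^\beta\rho$ as above and use $\|\partial^{\alpha-\beta}\partial_tu\|_{L^\infty}\leq Z$ for the second part. When $\partial^\alpha=\partial_t^j$, the coefficient is $O(Z)$ in the first case, and $\partial^\beta\rho_0=0$ in the second. The commutator $[\partial^\alpha,\rho]u$ is treated in the same way. Hence (\ref{comm}) holds.
\end{proof}

\begin{lem}\label{lem:energy}
For $t\leq T$,
\begin{gather}
\sum_{j=0}^N\|\partial_t^jU(t)\|\lesssim\cB,\label{time}\\
\cY(t)\lesssim\varepsilon+\int_0^t\big(\nn{\partial_tu}{N-1}+\cN\big)\,d\tau.\label{top}
\end{gather}
\end{lem}

\begin{proof}
For $|\alpha|\leq N$, we obtain from (\ref{mhd})
\[
\left\{\begin{array}{l}
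\rho D_tu^\alpha+\nabla q^\alpha-\cF b^\alpha=-[\partial^\alpha,\rho]\partial_tu+r_1,\\[1mm]
D_tq^\alpha+\gamma p\dv u^\alpha=r_2,\\[1mm]
\partial_tb^\alpha-\nu\Delta b^\alpha-\cT u^\alpha=\nabla\times\partial^\alpha(u\times b),
\end{array}\right.
\]
where
\begin{align*}
r_1&=-[\partial^\alpha,\rho u]\cdot\nabla u+\partial^\alpha\big((\nabla\times b)\times b\big),\\
r_2&=-[\partial^\alpha,u]\cdot\nabla q-\gamma[\partial^\alpha,q]\dv u+(\gamma-1)\nu\,\partial^\alpha|\nabla\times b|^2.
\end{align*}
The only factor in $r_1$ and $r_2$ that can have order $N+1$ is $\nabla b^\alpha$. As in Step 3 above, we find
\[
\|r_1\|+\|r_2\|\lesssim\cN+Z\|\nabla b^\alpha\|.
\]
Pair the three equations with $u^\alpha$, $q^\alpha/(\gamma p)$ and $b^\alpha$, respectively. The linear coupling terms cancel, by (\ref{skew}) and an integration by parts. The derivatives of the weight $1/(\gamma p)$ and the transport of $q^\alpha$ contribute $O(ZX_N^2)$. In the third equation we move the curl onto $b^\alpha$. With
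\[
\cE_\alpha=\frac12\int\Big(\rho|u^\alpha|^2+\frac{|q^\alpha|^2}{\gamma p}+|b^\alpha|^2\Big)dx\approx\|U^\alpha\|^2,
\]
and $\|\partial^\alpha(u\times b)\|\lesssim ZX_N$, Young's inequality gives
\begin{equation}\label{ea}
\frac{d}{dt}\cE_\alpha+\frac\nu2\|\nabla b^\alpha\|^2\lesssim\big(\|[\partial^\alpha,\rho]\partial_tu\|+\cN\big)X_N.
\end{equation}
If $\partial^\alpha=\partial_t^j$, the right side is $\lesssim\cN X_N\lesssim\delta\cX^2(1+t)^{-2}$, by (\ref{nl}) and (\ref{comm}). Integration in time gives (\ref{time}). Summing (\ref{ea}) over all $\alpha$ and using (\ref{comm}), we get
\[
\cY(t)^2\lesssim\varepsilon^2+\cY(t)\int_0^t\big(\nn{\partial_tu}{N-1}+\cN\big)\,d\tau,
\]
which implies (\ref{top}).
\end{proof}

The next lemma controls all derivatives of order $k$, except the purely spatial derivatives of $u$, by derivatives of order $k-1$.

\begin{lem}\label{lem:elliptic}
For $1\leq k\leq N$ and $t\leq T$,
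\begin{equation}\label{ell}
\nn{(q,b)}{k}+\nn{\partial_tu}{k-1}\lesssim X_{k-1}+\cB.
\end{equation}
\end{lem}

\begin{proof}
Note that $\cN\lesssim\cB$. In view of (\ref{time}), it suffices to bound $\nabla b^\alpha$, $\nabla q^\alpha$ and $\partial_tu^\alpha$ for $|\alpha|=k-1$.

\step{Claim 1.} $\|\nabla b^\alpha\|\lesssim X_{k-1}+\cB$.

Apply $\partial^\alpha$ to (\ref{eb}) and pair with $b^\alpha$:
\[
\nu\|\nabla b^\alpha\|^2=-\langle\partial_tb^\alpha,b^\alpha\rangle+\langle\partial^\alpha(u\times\bar B+u\times b),\nabla\times b^\alpha\rangle.
\]
The last term is $\lesssim(X_{k-1}+\cN)\|\nabla b^\alpha\|$. If $\partial^\alpha=\partial_t^{k-1}$, then $|\langle\partial_tb^\alpha,b^\alpha\rangle|\lesssim\cB^2$ by (\ref{time}). Otherwise $\partial^\alpha=\partial_i\partial^{\alpha'}$ with a spatial derivative $\partial_i$, and an integration by parts gives
\[
|\langle\partial_tb^\alpha,b^\alpha\rangle|\leq\|\partial_tb^{\alpha'}\|\,\|\nabla b^\alpha\|\leq X_{k-1}\|\nabla b^\alpha\|.
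\]
The claim follows.

\step{Claim 2.} $\|\partial_tu^\alpha\|+\|\nabla q^\alpha\|\lesssim X_{k-1}+\cB$.

By (\ref{eu}), (\ref{nl}), (\ref{comm}) and Claim 1,
\begin{equation}\label{ra}
\rho\,\partial_tu^\alpha+\nabla q^\alpha=R_\alpha,\qquad\|R_\alpha\|\lesssim X_{k-1}+\cB.
\end{equation}
In particular, $\|\nabla q^\alpha\|\lesssim\|\partial_tu^\alpha\|+\|R_\alpha\|$. We use induction on the number $n$ of spatial derivatives in $\partial^\alpha$. For $n=0$, the claim follows from (\ref{time}).

For $n\geq1$, write $\partial^\alpha=\partial_i\partial^{\alpha'}$. Two integrations by parts and (\ref{eq}) give
\[
\langle\nabla q^\alpha,\partial_tu^\alpha\rangle=\langle\partial_iq^\alpha,\dv\partial_tu^{\alpha'}\rangle
=\langle\partial_iq^\alpha,\ \partial_tf_2^{\alpha'}-K^{-1}\partial_t^2q^{\alpha'}\rangle.
\]
Pairing (\ref{ra}) with $\partial_tu^\alpha$ and using Young's inequality, we obtain
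\[
\|\partial_tu^\alpha\|+\|\nabla q^\alpha\|\lesssim\|R_\alpha\|+\cN+\|\partial_t^2q^{\alpha'}\|.
\]
The derivative $\partial_t^2q^{\alpha'}$ has order $k$ and contains $n-1$ spatial derivatives. It is bounded by (\ref{time}) if $n=1$, and by the induction hypothesis for $n-2$ if $n\geq2$. This proves the claim and the lemma.
\end{proof}

It remains to control the spatial derivatives of $u$. The energy inequality would cost a time integration for each order, and hence a factor $t$ for each order. The following lemma avoids this.

\begin{lem}\label{lem:virial}
For $0\leq k\leq N-1$ and $t\leq T$,
\begin{equation}\label{vir}
I_k(t):=\int_0^t(t-\tau)X_k(\tau)^2\,d\tau\lesssim t^2\cB^2.
\end{equation}
\end{lem}

\begin{proof}
For $k=0$ this follows from (\ref{time}). Let $1\leq k\leq N-1$, and set
\[
Q(t)=\int_0^tq\,d\tau,\qquad a(t)=\int_0^tb\,d\tau.
\]
Integrating (\ref{em}) in time, we find
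\begin{equation}\label{int}
\rho u+\nabla Q-\cF a=G:=\rho_0u_0+\int_0^tf_4\,d\tau.
\end{equation}
By (\ref{nl}), $\|G\|_{H^{N-1}}\lesssim\varepsilon+\delta\cX\leq\cB$.

Let $\partial^\alpha$ be a spatial derivative of order $k$. Apply it to (\ref{int}) and pair the result with $u^\alpha$. From (\ref{eq}) and $\partial_tQ=q$,
\begin{align*}
\langle\nabla Q^\alpha,u^\alpha\rangle&=\langle Q^\alpha,K^{-1}\partial_tq^\alpha-f_2^\alpha\rangle\\
&=\frac1{2K}\frac{d^2}{dt^2}\|Q^\alpha\|^2-\frac1K\|q^\alpha\|^2-\langle Q^\alpha,f_2^\alpha\rangle.
\end{align*}
From (\ref{skew}), (\ref{eb}) and $\partial_ta=b$,
\begin{align*}
-\langle\cF a^\alpha,u^\alpha\rangle&=\langle a^\alpha,\partial_tb^\alpha-\nu\Delta b^\alpha-f_3^\alpha\rangle\\
&=\frac12\frac{d^2}{dt^2}\|a^\alpha\|^2+\frac\nu2\frac{d}{dt}\|\nabla a^\alpha\|^2-\|b^\alpha\|^2-\langle a^\alpha,f_3^\alpha\rangle.
\end{align*}
With $H=\frac12(K^{-1}\|Q^\alpha\|^2+\|a^\alpha\|^2)$, we arrive at the identity
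\begin{align*}
&\frac{d^2H}{dt^2}+\frac\nu2\frac{d}{dt}\|\nabla a^\alpha\|^2+\int\rho|u^\alpha|^2dx\\
&\quad=\frac1K\|q^\alpha\|^2+\|b^\alpha\|^2+\langle G^\alpha-[\partial^\alpha,\rho]u,u^\alpha\rangle
+\langle Q^\alpha,f_2^\alpha\rangle+\langle a^\alpha,f_3^\alpha\rangle.
\end{align*}
The first two terms on the right are bounded by Lemma \ref{lem:elliptic}, and the commutator by (\ref{comm}). Since $\|(Q^\alpha,a^\alpha)\|\lesssim(1+t)^3\cX$, the last two terms are $\lesssim\delta\cX^2\leq\cB^2$, by (\ref{nl}). Thus, for some $c>0$,
\begin{equation}\label{key}
\frac{d^2H}{dt^2}+\frac\nu2\frac{d}{dt}\|\nabla a^\alpha\|^2+c\|u^\alpha\|^2\lesssim X_{k-1}^2+\cB^2.
\end{equation}

Now $H$, $dH/dt$ and $a$ vanish at time zero. Integrating (\ref{key}) twice therefore gives
\[
H(t)+\frac\nu2\int_0^t\|\nabla a^\alpha\|^2d\tau+c\int_0^t(t-\tau)\|u^\alpha\|^2d\tau\lesssim I_{k-1}(t)+t^2\cB^2.
\]
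We drop the first two terms, which are nonnegative, and sum over $\alpha$. All the other derivatives that occur in $X_k$ are bounded by $X_{k-1}+\cB$, thanks to Lemma \ref{lem:elliptic}. Hence
\[
I_k(t)\lesssim I_{k-1}(t)+t^2\cB^2,
\]
and (\ref{vir}) follows by induction on $k$.
\end{proof}

\begin{lem}\label{lem:growth}
If $\delta$ is small enough, then $X_N(t)\lesssim\varepsilon(1+t)^2$ on $[0,T]$.
\end{lem}

\begin{proof}
By (\ref{top}) and Lemma \ref{lem:elliptic} with $k=N$, there is a constant $C_2\geq1$ such that
\[
\cY(t)\leq C_2\Big((1+t)\cB+\int_0^tX_{N-1}\,d\tau\Big).
\]
Let $\eta=1/(2C_2)$. The part of the integral where $\tau\geq t-\eta$ is at most $\eta\cY(t)$, and it is absorbed by the left side. On the remaining part we have $t-\tau\geq\eta$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:virial}, that part is at most
\[
\big(t\,I_{N-1}(t)/\eta\big)^{1/2}\lesssim t^{3/2}\cB.
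\]
Thus $\cY(t)\lesssim(1+t)^2\cB$, and consequently $\cX\lesssim\varepsilon+\delta^{1/2}\cX$. For small $\delta$, we conclude that $\cX\lesssim\varepsilon$.
\end{proof}

We turn to the dissipation. Its source is an exact identity for $p^{1/\gamma}$, which is one of the generalized entropies of Harten \cite{H}.

\begin{lem}\label{lem:entropy}
There is a functional $\cE(t)\approx\|U(t)\|^2$ such that, for some $c>0$,
\begin{equation}\label{ent}
\frac{d\cE}{dt}+c\|b\|^2\leq0.
\end{equation}
\end{lem}

\begin{proof}
Let $\phi=(p/\bar p)^{1/\gamma}$ and
\[
\cE=\int\Big(\frac{\rho|u|^2+|b|^2}{2}+\frac{\bar p}{\gamma-1}\big(\phi^\gamma-1-\gamma(\phi-1)\big)\Big)dx.
\]
Since $\gamma>1$ and $\rho,p\approx1$, we have $\cE\approx\|U\|^2$. The last identity of (\ref{cons}) shows that $\cE=-\frac{\gamma\bar p}{\gamma-1}\int(\phi-1)\,dx$. By (\ref{sym}), $\partial_t\phi+\dv(\phi u)=\phi h$. Hence
\[
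\frac{d\cE}{dt}=-\nu\int\phi^{1-\gamma}|\nabla\times b|^2dx.
\]
Finally, $\|b\|\leq\|\nabla b\|=\|\nabla\times b\|$, because $b$ is solenoidal and has zero mean.
\end{proof}

\begin{lem}\label{lem:chain}
If $\delta$ is small enough, then for $1\leq t\leq T$,
\begin{equation}\label{obs}
\|U\|_{L^2(S_t)}\lesssim\|b\|_{H^\ell(S_t)}.
\end{equation}
\end{lem}

\begin{proof}
In the first three steps the time is fixed, and we put $W=\nn{b}{\ell}+Z_\ell^2$. By (\ref{rholow}), $\nn{(f_1,f_2,f_3)}{\ell-1}\lesssim Z_\ell^2$. We shall also use the inequality
\begin{equation}\label{mean}
|\av(g)|\lesssim\Big|\int\rho g\,dx\Big|+\|g^\circ\|,
\end{equation}
which follows from $\int\rho g=\av(g)\int\rho+\int\rho g^\circ$.

\step{Step 1. The velocity across the field.}
Let $v=\Pi u$. Since $\Pi\bar B=0$, (\ref{eb}) gives
\[
\bar B\cdot\nabla v=\Pi(\partial_tb-\nu\Delta b-f_3).
\]
As $\ell=3r+4$, we have $\|\bar B\cdot\nabla\partial_t^jv\|_{H^{3r}}\lesssim W$ for $j=1,2$. By Lemma \ref{lem:dio}, $\|(\partial_t^jv)^\circ\|_{H^{2r}}\lesssim W$. Differentiating $\int\rho v\,dx=0$ once or twice in time and using (\ref{rholow}), we get $|\int\rho\,\partial_t^jv\,dx|\lesssim Z_\ell^2$. Hence, by (\ref{mean}),
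\begin{equation}\label{v}
\|\partial_tv\|_{H^{2r}}+\|\partial_t^2v\|_{H^{2r}}\lesssim W.
\end{equation}

\step{Step 2. The pressure.}
Projecting (\ref{eu}) gives
\[
\Pi\nabla q=-\rho\,\partial_tv+\Pi(\cF b+f_1).
\]
We differentiate this once in time as well. By (\ref{rholow}), the term $\partial_t\rho\,\partial_tv$ is $O(Z_\ell^2)$ in $H^{2r}$. So (\ref{v}) yields $\|\Pi\nabla q\|_{H^{2r}}+\|\Pi\nabla\partial_tq\|_{H^{2r}}\lesssim W$. By the second inequality of Lemma \ref{lem:dio},
\begin{equation}\label{q}
\|q^\circ\|_{H^r}+\|(\partial_tq)^\circ\|_{H^r}\lesssim W.
\end{equation}
Also $|\av(q)|\lesssim Z_\ell^2$ by (\ref{cons}). Therefore $\|q\|\lesssim W$.

\step{Step 3. The whole velocity.}
Since $\dv u$ has zero mean, (\ref{eq}) gives $\dv u=f_2^\circ-K^{-1}(\partial_tq)^\circ$. By (\ref{q}), $\|\dv u\|_{H^r}\lesssim W$. Equation (\ref{eb}) can be written as
\[
\bar B\cdot\nabla u=\partial_tb-\nu\Delta b-f_3+\bar B\dv u,
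\]
so $\|\bar B\cdot\nabla u\|_{H^r}\lesssim W$. Lemma \ref{lem:dio}, (\ref{mean}) and (\ref{cons}) now give $\|u\|\lesssim W$.

\step{Step 4. The quadratic term.}
We have proved that $\|U\|\lesssim W$ at every time. Hence
\[
\|U\|_{L^2(S_t)}\lesssim\|b\|_{H^\ell(S_t)}+\|U\|_{W^{\ell,\infty}(S_t)}^2.
\]
Since $2\ell+6\leq m$, Lemma \ref{lem:slab} and (\ref{boot}) show that
\[
\|U\|_{W^{\ell,\infty}(S_t)}^2\lesssim\|U\|_{H^{\ell+3}(S_t)}^2\lesssim\|U\|_{L^2(S_t)}\|U\|_{H^{2\ell+6}(S_t)}\lesssim\delta\|U\|_{L^2(S_t)}.
\]
For small $\delta$ this term is absorbed, and (\ref{obs}) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
Fix $\delta$ so small that Lemmas \ref{lem:growth} and \ref{lem:chain} hold. The first bound in (\ref{concl}) is Lemma \ref{lem:growth}. It implies the second for $t\leq1$, because $Z\lesssim X_{m+2}\leq X_N$.

Now fix $t\in[1,T]$ and put $M=\varepsilon(1+t)^2$. Then $\|U\|_{H^N(S_\tau)}\lesssim M$ for $1\leq\tau\leq t$. Let $j$ be an integer with $1\leq j\leq t$. We use in succession the monotonicity of $\cE$, (\ref{obs}), Lemma \ref{lem:slab} with $\ell/N=1/L$, and (\ref{ent}):
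\[
\cE(j)\lesssim\|U\|_{L^2(S_j)}^2\lesssim\|b\|_{L^2(S_j)}^{2(1-1/L)}M^{2/L}
\lesssim\big(\cE(j-1)-\cE(j)\big)^{1-1/L}M^{2/L}.
\]
The numbers $z_j=\cE(j)/M^2$ thus satisfy $z_0\lesssim1$ and
\[
z_j^{1+\mu}\lesssim z_{j-1}-z_j,\qquad\mu=\frac1{L-1}.
\]
By Lemma \ref{lem:seq}, $z_j\lesssim(1+j)^{1-L}$ for $0\leq j\leq t$. Taking $j=\lfloor t\rfloor-1$ and using the monotonicity of $\cE$ again, we find
\[
\|U\|_{L^2(S_t)}\lesssim M(1+t)^{-(L-1)/2}.
\]
Since $m+3\leq2N/3$, Lemma \ref{lem:slab} gives
\[
Z(t)\lesssim\|U\|_{H^{m+3}(S_t)}\lesssim\|U\|_{L^2(S_t)}^{1/3}\|U\|_{H^N(S_t)}^{2/3}\lesssim\varepsilon(1+t)^{2-(L-1)/6}.
\]
By (\ref{indices}), $(L-1)/6>\sigma+2$. This proves the second bound in (\ref{concl}).
\end{proof}

\step{Proof of Theorem \ref{thm:global}.}
Let $[0,T^*)$ be the maximal interval given by Theorem \ref{thm:local}. By Remark \ref{rem:init}, $Z(0)\lesssim\varepsilon$. Choose $\varepsilon_0$ so small that $Z(0)\leq\delta/2$ and $C_1\varepsilon_0\leq\delta/2$. The function $(1+t)^\sigma Z(t)$ is continuous on $[0,T^*)$. By Proposition \ref{prop:apriori}, it is at most $\delta/2$ on every interval $[0,T]$ on which it is at most $\delta$. Hence (\ref{boot}) and (\ref{concl}) hold on the whole of $[0,T^*)$.

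By Lemma \ref{lem:rho}, $\rho$ and $p$ stay bounded away from zero, and $(\rho,u,p,B)$ stays bounded in $W^{1,\infty}$. The blow-up criterion gives $T^*=\infty$. The estimates (\ref{main1}) and (\ref{main2}) follow from (\ref{concl}). \hfill$\square$

\step{Proof of Corollary \ref{cor}.}
By (\ref{rholow}) and (\ref{concl}),
\[
\|\partial_t\rho\|_{W^{m-2,\infty}}\lesssim\varepsilon(1+t)^{-\sigma}.
\]
So $\rho_\infty=\rho_0+\int_0^\infty\partial_t\rho\,dt$ is well defined, satisfies $\rho_\infty\geq C_0^{-1}$, and obeys the stated bounds. The estimate for $\theta=p/\rho$ then follows from (\ref{main1}). \hfill$\square$

\section{Appendix}\label{sec:5}

We first prove the standard lemma on sequences that was used above.

\begin{lem}\label{lem:seq}
Let $\mu,A>0$. Suppose that $A\geq z_0\geq z_1\geq\dots\geq z_J\geq0$ and that $z_j^{1+\mu}\leq A(z_{j-1}-z_j)$ for $1\leq j\leq J$. Then $z_j\leq C(1+j)^{-1/\mu}$, where $C$ depends only on $\mu$ and $A$.
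\end{lem}

\begin{proof}
It suffices to consider indices with $z_j>0$. If $z_j\geq z_{j-1}/2$, then
\[
z_j^{-\mu}-z_{j-1}^{-\mu}\geq\mu z_{j-1}^{-1-\mu}(z_{j-1}-z_j)\geq\mu2^{-1-\mu}A^{-1}.
\]
If $z_j<z_{j-1}/2$, then $z_j^{-\mu}-z_{j-1}^{-\mu}\geq(2^\mu-1)A^{-\mu}$. Summing these inequalities and using $z_0^{-\mu}\geq A^{-\mu}$ gives the result.
\end{proof}

Finally, the classical simple waves of gas dynamics show that (\ref{dio}) cannot simply be omitted.

\begin{prop}\label{prop:rational}
Suppose that $\bar B$ is parallel to some $\xi\in\mathbb{Z}^3\setminus\{0\}$. Then there are smooth data converging to $(1,0,p_*,\bar B)$ in every $H^k$ for which $T^*<\infty$.
\end{prop}

\begin{proof}
Put $e=\xi/|\xi|$, $z=e\cdot x$ and $c_*=\sqrt{\gamma p_*}$. We look for a solution of the form
\[
B=\bar B,\quad u=\psi(t,z)e,\quad p=p_*\rho^\gamma,\quad c_*\rho^{(\gamma-1)/2}=c_*+\frac{\gamma-1}{2}\psi.
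\]
Then $u\times B=0$ and $\nabla\times B=0$, and (\ref{mhd}) reduces to
\[
\partial_t\psi+\Big(c_*+\frac{\gamma+1}{2}\psi\Big)\partial_z\psi=0.
\]
For small $\eta>0$, the data $\psi(0,z)=\eta\sin(|\xi|z)$ define a smooth function on $\TT$. By the method of characteristics, $\partial_z\psi$ becomes unbounded at the time $2/((\gamma+1)\eta|\xi|)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} R.~A. Adams and J.~J.~F. Fournier, \textit{Sobolev Spaces}, 2nd ed., Academic Press, 2003.

\bibitem{CZZ} W. Chen, Z. Zhang and J. Zhou, Global well-posedness for the 3-D MHD equations with partial diffusion in the periodic domain, \textit{Sci. China Math.} 65 (2022), 309--318.

\bibitem{DV} L. Desvillettes and C. Villani, On the trend to global equilibrium for spatially inhomogeneous kinetic systems: the Boltzmann equation, \textit{Invent. Math.} 159 (2005), 245--316.

\bibitem{GT} Y. Guo and I. Tice, Almost exponential decay of periodic viscous surface waves without surface tension, \textit{Arch. Ration. Mech. Anal.} 207 (2013), 459--531.

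\bibitem{H} A. Harten, On the symmetric form of systems of conservation laws with entropy, \textit{J. Comput. Phys.} 49 (1983), 151--164.

\bibitem{K} S. Kawashima, \textit{Systems of a Hyperbolic-Parabolic Composite Type, with Applications to the Equations of Magnetohydrodynamics}, Doctoral thesis, Kyoto University, 1984.

\bibitem{La} P.~D. Lax, Development of singularities of solutions of nonlinear hyperbolic partial differential equations, \textit{J. Math. Phys.} 5 (1964), 611--613.

\bibitem{LQ} J. Li and L. Qiao, Global well-posedness of the inviscid resistive isentropic compressible MHD system, preprint, 2025.

\bibitem{MS} G. M\'etivier and S. Schochet, The incompressible limit of the non-isentropic Euler equations, \textit{Arch. Ration. Mech. Anal.} 158 (2001), 61--90.

\bibitem{QSWX} L. Qiao, J. Sun, J. Wu and F. Xu, Stabilization by a background magnetic field: global well-posedness of the full compressible viscous non-resistive MHD system without heat-conductivity, arXiv:2609.01488.

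\bibitem{QWXZ} L. Qiao, J. Wu, F. Xu and X. Zhai, Stabilization by a background magnetic field: global well-posedness of the compressible isentropic ideal MHD equations with velocity damping, arXiv:2605.04462.

\bibitem{Sc} S. Schochet, The compressible Euler equations in a bounded domain: existence of solutions and the incompressible limit, \textit{Comm. Math. Phys.} 104 (1986), 49--75.

\bibitem{Si} T.~C. Sideris, Formation of singularities in three-dimensional compressible fluids, \textit{Comm. Math. Phys.} 101 (1985), 475--485.

\bibitem{TV} G. Toscani and C. Villani, On the trend to equilibrium for some dissipative systems with slowly increasing a priori bounds, \textit{J. Stat. Phys.} 98 (2000), 1279--1309.

\bibitem{VH} A.~I. Vol'pert and S.~I. Hudjaev, On the Cauchy problem for composite systems of nonlinear differential equations, \textit{Math. USSR-Sb.} 16 (1972), 517--544.

\bibitem{WX} Y. Wang and Z. Xin, Global well-posedness of the inviscid heat-conductive resistive compressible MHD in a strip domain, \textit{Commun. Math. Res.} 38 (2022), 1--27.

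\bibitem{WXZ} J. Wu, F. Xu and X. Zhai, Magnetic stabilization of compressible flows: global existence in 3D inviscid non-isentropic MHD equations, preprint, 2025.

\bibitem{WZ} J. Wu and X. Zhai, Global small solutions to the 3D compressible viscous non-resistive MHD system, \textit{Math. Models Methods Appl. Sci.} 33 (2023); arXiv:2211.06231.

\bibitem{XXK} J. Xu, J. Xiong and S. Kawashima, Global well-posedness in critical Besov spaces for two-fluid Euler--Maxwell equations, \textit{SIAM J. Math. Anal.} 45 (2013), 1422--1447.

\end{thebibliography}
\end{document}
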